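\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Relaxation in the six-wave kinetic equation]{Relaxation to Rayleigh-Jeans equilibria\\ in the six-wave kinetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the kinetic wave equation of the quintic Schr\"odinger equation on the line, and of all higher odd powers. We prove that its non-singular Rayleigh-Jeans equilibria are asymptotically stable, with no frequency cutoff and no symmetry assumption. There is no spectral gap: localized perturbations decay like $t^{-1/4}$, and this rate is exact whenever they carry nonzero energy.
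\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The microscopic model}
Wave turbulence theory describes the spectrum of weakly nonlinear random waves by a kinetic equation, in which energy is exchanged through resonances. The basic example is the Schr\"odinger equation
$$
i\partial_t\Psi+\partial_x^2\Psi=\pm|\Psi|^{2q-2}\Psi .
$$
For its cubic version in dimension at least three, the kinetic equation was derived by Deng and Hani \cite{DH}. On the line, all four-wave resonances are trivial, and kinetic theory begins with the six-wave interactions of the quintic equation, $q=3$. Such interactions, with non-constant coupling coefficients, also govern one-dimensional optical turbulence \cite{BLNR} and were proposed for Kelvin waves in superfluids \cite{KS}.

The kinetic description of the quintic equation was verified numerically in \cite{BBKKS}, and its derivation was studied in \cite{dS}. The analysis of the kinetic equation itself was begun by Pavlovi\'c, Taskovi\'c and Velasco \cite{PTV}. They proved global existence and scattering for the inhomogeneous equation with small data of Gaussian decay, a regime in which transport dominates. The present article concerns thermalization, that is, whether collisions bring the spectrum back to equilibrium and how fast. To our knowledge, this question was open for every $q\ge3$.

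\subsection{The homogeneous kinetic wave equation}
Fix an integer $q\geq 3$. Let $\sigma_j=1$ for $1\le j\le q$ and $\sigma_j=-1$ for $q<j\le 2q$. For a function $\varphi$ on $\R$, write $\varphi_j=\varphi(k_j)$ and $\Delta\varphi=\sum_j\sigma_j\varphi_j$. The equation is
\begin{equation}\label{KWE}
\partial_tn=\cC[n],\qquad
\cC[n](k_1)=\int \delta\Big(\sum_j\sigma_jk_j\Big)\delta\Big(\sum_j\sigma_jk_j^2\Big)\prod_{j=1}^{2q}n_j\;\Delta\Big(\frac1n\Big)\dd k_2\cdots\dd k_{2q}.
\end{equation}
It formally conserves the mass $\int n$, the momentum $\int kn$ and the energy $\int k^2n$. Its Rayleigh-Jeans (RJ) equilibria are
$$
N_{T,\gamma,v}(k)=\frac{T}{\gamma+(k-v)^2},\qquad T,\gamma>0,\quad v\in\R .
$$
Their mass is $\pi T\gamma^{-1/2}$, their momentum (a principal value) is $\pi Tv\gamma^{-1/2}$, and their energy is infinite.

If $n$ is a solution, so is
\begin{equation}\label{sym}
a\,n(a^{2q-2}\lambda^{4-2q}t,\;v+\lambda k),\qquad a,\lambda>0,\quad v\in\R .
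\end{equation}
Any RJ equilibrium can thus be brought to the form
$$
N=\frac1U,\qquad U(k)=1+k^2 .
$$

\subsection{The resonant measure}
Put $x=(k_1,\dots,k_q)$ and $y=(k_{q+1},\dots,k_{2q})$. The resonance conditions say that $y=Ox$ for some $O$ in the group $\mathcal G$ of rotations of $\R^q$ fixing $(1,\dots,1)$. Hence $y$ runs over a sphere of dimension $q-2$, whose radius $\varrho(x)$ is the distance from $x$ to the line $\R(1,\dots,1)$. By the coarea formula,
\begin{equation}\label{measure}
\dd\mu:=\delta\Big(\sum_j\sigma_jk_j\Big)\delta\Big(\sum_j\sigma_jk_j^2\Big)\dd k_1\cdots\dd k_{2q}=c_q\,\varrho(x)^{q-3}\dd x\dd O ,
\end{equation}
where $\dd O$ is the Haar measure. Freezing $k_1=k$ defines a measure $\mu_k$, with $\dd\mu=\dd k_1\dd\mu_{k_1}$. The measure $\mu$ is invariant under permutations inside $x$, permutations inside $y$, and the exchange of $x$ and $y$.

\subsection{Main results and organization of the paper}
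We measure the relative perturbation $g$ of an equilibrium in the space $H^3_0$ of functions with $\jb k^j\partial_k^jg\in L^2$ for $j\le3$. \textit{Section \ref{secLWP}} shows that \eqref{KWE} is locally well-posed in this class (Theorem \ref{thmLWP}).

\textit{Section \ref{seclin}} is devoted to the Dirichlet form $D$ of the linearized operator. We find the exact rate at which it degenerates at high frequency (Propositions \ref{propupper} and \ref{propcoer}).

\begin{theorem*}
With $p$ ranging over polynomials of degree at most two,
$$
\inf_p\int\frac{|\varphi-p|^2}{\jb k^{8}}\dd k\;\lesssim\; D(\varphi)\;\lesssim\;\int\frac{|\varphi|^2+\jb k^2|\varphi'|^2}{\jb k^{8}}\dd k .
$$
\end{theorem*}

For $g=N\varphi$, this means that frequency $k$ relaxes in time $k^4$, so there is no spectral gap. Moreover, a change of temperature corresponds to a constant $g$. It is not dissipated, but it is not in $L^2$ either, and so cannot be projected out. In \textit{Section \ref{secdecay}}, we control this mode and obtain decay for the linearized flow (Theorem \ref{thmlin}).

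\textit{Section \ref{secnonlin}} contains the main result (Theorem \ref{thmmain}), and \textit{Section \ref{secenergy}} proves that its rates are optimal (Theorem \ref{thmsharp}). Together they imply the following.

\begin{theorem*}
Let $n_0=N_{T,\gamma,v}(1+g_{\rm in})$, with $g_{\rm in}$ small in $H^3_0$. Then \eqref{KWE} has a global positive solution $n=N_\infty(1+g)$, where $N_\infty$ is the RJ equilibrium of temperature $T$ with the mass and momentum of $n_0$, and $g(t)\to0$ in $L^2\cap L^\infty$. If in addition $\jb k^\nu g_{\rm in}$ and $\jb k^{\nu+1}g_{\rm in}'$ are in $L^2$ for some $\nu>\frac12$, then
$$
\|g(t)\|_{L^2}\lesssim\jb t^{-\frac18},\qquad\|g(t)\|_{L^\infty}\lesssim\jb t^{-\frac14}.
$$
The reverse inequalities hold for large $t$ whenever ${\rm p.v.}\int k^2(n_0-N_\infty)\dd k\ne0$.
\end{theorem*}

The exponents do not depend on $q$. They express that the excess energy spreads over the frequencies $|k|\lesssim t^{1/4}$ and leaves every bounded set. We do not address large data, spatial dependence, or the derivation of \eqref{KWE}.

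The appendix proves the estimate on the resonant manifold on which the upper bounds for $D$ depend.

\subsection{Stability of equilibria for other kinetic equations}
For the four-wave equation in dimension three, stability of RJ equilibria was proved by Menegaki \cite{Men} with a frequency cutoff, and by Escobedo and Menegaki \cite{EM} without cutoff for isotropic solutions. In both cases there is a spectral gap, and the nonlinearity is a perturbation of the linear flow. Like the coercivity proof in \cite{EM}, ours combines a high-frequency estimate with local compactness.

Degenerate dissipation is familiar from the Boltzmann equation with soft potentials \cite{Caf,SG} and from the kinetic FPU equation \cite{LS}. For the latter, Germain, La and Menegaki \cite{GLM} proved nonlinear stability with polynomial decay, and Menegaki and Xiang \cite{MX} treated the inhomogeneous problem. We use two techniques from \cite{GLM}. One is the splitting of frequency space into a bulk, where a weighted coercivity estimate is effective at time $t$, and a shrinking edge. The other is to improve $L^2$ and pointwise bounds in turn. Here the edge is the region $|k|\gtrsim t^{1/4}$.

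In these degenerate models, the linearized operator is a multiplier plus a relatively compact operator, and the collision frequency gives the rate of dissipation. Our situation is different. Most collisions barely move a high frequency, so that gain and loss terms nearly cancel, and the rate $k^{-4}$ is what survives the cancellation. To preserve it in the nonlinear problem, we treat \eqref{KWE} as a quasilinear equation for $1/n$. We then commute it with $\partial_k^3$ and $k^3\partial_k^3$, which annihilate $1/n$ at every equilibrium.

\section{Notations}

The symbols $\lesssim$ and $\sim$ denote inequalities up to constants, which may always depend on $q$. We set $\jb k=(1+k^2)^{1/2}$, and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R)$. The space $H^m_s$ has the norm
$$
\|f\|_{m,s}=\sum_{j\le m}\|\jb k^{s+j}\partial_k^jf\| ,
$$
and $C_c^\infty$ is dense in it. The letter $\Gamma$ stands for $\partial_k$ or $k\partial_k$, and $\Gamma^\alpha$ for a product of $|\alpha|$ such operators. Thus $\|f\|_{m,s}\sim\sum_{|\alpha|\le m}\|\Gamma^\alpha f\|_{0,s}$.

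For $K=1,2,4,\dots$, let $I_K=\{K\le\jb k\le2K\}$. Rescaling the usual interpolation inequalities on $I_K$ gives, for any $\eta>0$,
\begin{gather}
\|f\|_{L^\infty(I_K)}^2\lesssim K^{-1}\|f\|_{L^2(I_K)}\|f\|_{H^1_0(I_K)},\label{GN}\\
\|f\|_{2,s}\le\eta\|\jb k^3f'''\|_{0,s}+C_{\eta}\|f\|_{0,s}.\label{interp}
\end{gather}
In particular $\|\jb k^sf\|_{L^\infty}\lesssim\|f\|_{1,s}$.

We abbreviate $\bN=\prod_{j=1}^{2q}N_j$ and $\bn=\prod_{j=1}^{2q}n_j$. We denote by $P$ the orthogonal projection in $H^0_{-4}$ onto the polynomials of degree at most two.

Finally, for $\nu\in(0,1)$ with $\nu\neq\frac12$, we let $\cT_\nu$ be the set of $f\in L^2$ with $\sup_KK^\nu\|f\|_{L^2(I_K)}<\infty$, and we put
$$
\kappa=\tfrac14\min(\nu,\tfrac12).
$$

\section{Local well-posedness}\label{secLWP}

\subsection{Bounds for resonant integrals}
The next lemma uses the classical link between resonant integrals and space-time norms of free Schr\"odinger waves, see for instance \cite{Fos,FGH}.

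\begin{lemma}[Multilinear estimate]\label{lemmulti}
For nonnegative $f^1,\dots,f^{2q}$,
$$
\int\prod_jf^j(k_j)\dd\mu\lesssim\prod_j\|f^j\|_{L^{p_j}}
$$
in each of the following cases:
\begin{itemize}
\item[(a)] six of the $p_j$ equal $2$, and the others equal $1$;
\item[(b)] one of the $p_j$ equals $\infty$, four equal $2$, and the others equal $1$.
\end{itemize}
\end{lemma}

\begin{proof}
By density and Fatou's lemma, it suffices to take Schwartz functions, with the $L^\infty$ function in (b) replaced by $e^{-\epsilon k^2}$, $\epsilon\to0$. Let $u^j(t,x)=\int e^{i(kx+k^2t)}f^j(k)\dd k$. By Plancherel's theorem, the integral is at most $\iint\prod_j|u^j|\dd x\dd t$. For the $L^1$ functions we use $|u^j|\le\|f^j\|_{L^1}$. Case (a) then follows from the Strichartz estimate $\|u^j\|_{L^6_{t,x}}\lesssim\|f^j\|$, see \cite{Str}.

In case (b), the wave generated by $e^{-\epsilon k^2}$ is $O(|t|^{-1/2})$ uniformly in $\epsilon$. It therefore suffices to know that $\||t|^{-1/8}u^j\|_{L^4_{t,x}}\lesssim\|f^j\|$. This follows by the $TT^*$ argument from the dispersive bound $\|e^{it\partial_x^2}\|_{L^{4/3}\to L^4}\lesssim|t|^{-1/4}$ and the Stein-Weiss inequality \cite{SW}
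$$
\iint\frac{|a(t)|\,|b(s)|}{|t|^{\frac18}|t-s|^{\frac14}|s|^{\frac18}}\dd t\dd s\lesssim\|a\|_{L^{4/3}}\|b\|_{L^{4/3}}.\qedhere
$$
\end{proof}

Taking the first function in $L^1$, we see that $\int\prod_{j\ne1,i}N_j\dd\mu_k\lesssim1$ for each $i\neq1$. This holds for every $k$, since the integral is lower semicontinuous by \eqref{measure}. Conservation of energy gives $U_1\le\sum_{j>q}U_j$. Consequently
\begin{equation}\label{basic}
\int N_2\cdots N_{2q}\dd\mu_k\lesssim N(k),\qquad\int\bN|\varphi_j|^2\dd\mu\lesssim\|\varphi\|_{0,-2}^2 .
\end{equation}

\subsection{The Cauchy problem}
On functions of $(k_1,\dots,k_{2q})$, let $\Gamma$ act as $\sum_j\partial_{k_j}$ or $\sum_jk_j\partial_{k_j}$ respectively, so that $\Gamma\Delta\varphi=\Delta\Gamma\varphi$. The behavior of $\mu_k$ under translations and dilations gives
\begin{equation}\label{commute}
\Gamma\int\Phi\dd\mu_k=\int(\Gamma+c_\Gamma)\Phi\dd\mu_k,\qquad c_{\partial_k}=0,\quad c_{k\partial_k}=2q-4 .
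\end{equation}
We apply this to integrands built from $N$ and $C_c^\infty$ functions, and extend the resulting identities by density.

\begin{theorem}\label{thmLWP}
The map $g\mapsto U\cC[N(1+g)]$ is a continuous polynomial map from $H^3_0$ to itself. Hence, for $g(0)\in H^3_0$, equation \eqref{KWE} has a unique maximal solution $n=N(1+g)$ with $g\in C^1([0,t_*);H^3_0)$. If $t_*<\infty$, then $\|g(t)\|_{3,0}$ is unbounded.
\end{theorem}

\begin{proof}
We expand
$$
U\cC[N(1+g)]=\sum_i\sigma_i\int U_1\prod_{j\ne i}N_j(1+g_j)\dd\mu_k .
$$
The terms without $g$ converge absolutely and add up to $U\cC[N]=0$. To each remaining term, apply $\Gamma^\alpha$ with $|\alpha|\le3$, using \eqref{commute} and the bounds $|\Gamma^{\alpha}N|\lesssim N$, $|\Gamma^{\alpha}U|\lesssim U$. We keep in $L^2$ a factor $g$ carrying the most derivatives, and estimate the others in $L^\infty$. By duality, it remains to show that
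$$
\int|\varphi_1|\,|f_l|\,U_1\prod_{j\ne i}N_j\dd\mu\lesssim\|\varphi\|\,\|f\|\qquad(l\neq i).
$$

If $i\ne1$, then $U_1$ cancels $N_1$, and Lemma \ref{lemmulti}(b) applies with the $L^\infty$ function at index $i$. When $l=1$, the product $\varphi f$ is placed in $L^1$. If $i=1$, we use $U_1\le\sum_{j>q}U_j$. The terms $j\ne l$ are of the previous type, and the term $j=l$ is covered by Lemma \ref{lemmulti}(a). The last two assertions follow from the Cauchy-Lipschitz theorem.
\end{proof}

\section{Basic properties of the linearized operator}\label{seclin}

The linearization of \eqref{KWE} in the variable $g$ is $\partial_tg+\cL g=0$, where
$$
\cL g=U\int\bN\,\Delta(Ug)\dd\mu_k .
$$
Define
$$
B(\varphi,\tilde\varphi)=\frac1{2q}\int\bN\,\Delta\varphi\,\Delta\tilde\varphi\dd\mu,\qquad D(\varphi)=B(\varphi,\varphi).
$$
The quantity $D(\varphi)\in[0,\infty]$ makes sense for every $\varphi\in L^2_{\rm loc}$, and is unchanged if a polynomial of degree at most two is added to $\varphi$. By the symmetries of $\mu$, we have $(\cL f,\tilde f)=B(Uf,U\tilde f)$. By \eqref{basic}, $\cL$ is therefore bounded, self-adjoint and nonnegative on $L^2$.

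\subsection{Upper bounds}
We first quantify how far a collision is from leaving a given frequency in place. For each index $j$, let $S_j=\{l:|k_l|>|k_j|/2\}$. If $|k_j|\ge1$ and $\sum_{l\in S_j}\sigma_l=0$, set
\begin{equation}\label{defect}
\vartheta_j=\min\Big(1,\ \max_{l\in S_j}\frac{|k_l-k_j|}{|k_j|}\Big).
\end{equation}
Otherwise set $\vartheta_j=1$. Lemma \ref{lemgeom} and the symmetries of $\mu$ give
\begin{equation}\label{key}
\int\bN\,\vartheta_j^{7/4}|\varphi_j|^2\dd\mu\lesssim\|\varphi\|_{0,-4}^2 ,
\end{equation}
which gains $\jb k^{-4}$ over \eqref{basic}.

\begin{proposition}[Upper bounds for the Dirichlet form]\label{propupper}
For every $\eta>0$,
\begin{gather}
D(\varphi)\le\eta\|\varphi\|_{1,-4}^2+C_\eta\|\varphi\|_{0,-4}^2,\label{upper}\\
D(a\varphi)^{\frac12}\lesssim\big(\|a\|_{L^\infty}+\|\jb ka'\|_{L^\infty}\big)\big(D(\varphi)^{\frac12}+\|\varphi\|_{0,-4}\big).\label{mult}
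\end{gather}
\end{proposition}

\begin{proof}
Let $*$ denote an index for which $|k_*|$ is maximal. It belongs to $S_j$ whenever $k_j\neq0$.

For \eqref{mult}, write $\Delta(a\varphi)=a_*\Delta\varphi+\sum_j\sigma_j(a_j-a_*)\varphi_j$. We have
$$
|a_j-a_*|\lesssim\vartheta_j\big(\|a\|_{L^\infty}+\|\jb ka'\|_{L^\infty}\big).
$$
This is clear if $\vartheta_j>\frac12$, and follows from $|k_*-k_j|\le\vartheta_j|k_j|$ otherwise. Now apply \eqref{key}.

For \eqref{upper}, define
$$
\Phi(k)=\mathbf 1_{|k|\ge1}\,|k|\sup_{0<|k'-k|\le|k|/2}\frac{|\varphi(k')-\varphi(k)|}{|k'-k|}.
$$
The function $\jb k^{-4}\Phi$ is dominated by the Hardy-Littlewood maximal function of $\jb k^{-3}\varphi'$, so $\|\Phi\|_{0,-4}\lesssim\|\varphi\|_{1,-4}$. Fix $\delta\in(0,\frac12)$. Put $G_j=\vartheta_j\Phi_j$ if $\vartheta_j\le\delta$, and $G_j=|\varphi_j|$ if $\vartheta_j>\delta$. In the first case, $|\varphi_l-\varphi_j|\le G_j$ for all $l\in S_j$.

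We claim that $|\Delta\varphi|\lesssim\sum_jG_j$. If $\vartheta_*>\delta$, this holds because $|\varphi_j|\le G_j+G_*$ for every $j$. If $\vartheta_*\le\delta$, the signs in $S_*$ add up to zero, so that
$$
\Delta\varphi=\sum_{l\in S_*}\sigma_l(\varphi_l-\varphi_*)+\sum_{l\notin S_*}\sigma_l\varphi_l .
$$
For $l\notin S_*$ we have $|k_*-k_l|\ge|k_l|$, hence $\vartheta_l=1$ and $|\varphi_l|=G_l$. This proves the claim. Since
$$
G_j^2\le\vartheta_j^{7/4}\big(\delta^{1/4}\Phi_j^2+\delta^{-7/4}\varphi_j^2\big),
$$
we conclude by \eqref{key}, with $\delta$ small.
\end{proof}

For $f\in C_c^\infty((1,2))$, the functions $f^K=K^{-1/2}f(\cdot/K)$ have constant norm, tend weakly to zero, and satisfy $(\cL f^K,f^K)\lesssim K^{-4}$ by \eqref{upper}. Thus $\cL$ has no spectral gap, and the weight in the next proposition is optimal.

\subsection{Coercivity}

\begin{proposition}[Lower bound for the Dirichlet form]\label{propcoer}
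For $\varphi\in H^0_{-4}$,
$$
\|\varphi-P\varphi\|_{0,-4}^2\lesssim D(\varphi).
$$
In particular, $\Ker\cL$ is spanned by $N$ and $kN$.
\end{proposition}

\begin{proof}
\underline{High frequencies.} We use the collisions in which $k=k_1$ splits into three frequencies of comparable size. Let $y_j=k_{q+j}$ for $j=1,2,3$. Denote the other $2q-4$ variables by $z_l$, and restrict them to $[-1,1]$. Put $\alpha=\sum\sigma_lz_l$ and $\beta=\sum\sigma_lz_l^2$. For large $|k|$, the point $(y_1,y_2,y_3)$ lies on the circle
$$
y_j=\frac{k+\alpha}3+r\cos\Big(\omega+\frac{2\pi j}3\Big),\qquad\frac32r^2=k^2+\beta-\frac{(k+\alpha)^2}3,
$$
where $r$ is given the sign of $k$. In these coordinates, $\dd\mu$ is a constant multiple of $\dd k\dd z\dd\omega$. Uniformly in $z$ and $\omega$, as $|k|\to\infty$,
$$
y_j=\lambda_jk+O(1),\qquad\partial_ky_j=\lambda_j+o(1),\qquad\lambda_j=\frac13+\frac23\cos\Big(\omega+\frac{2\pi j}3\Big).
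$$
We have $\sum\lambda_j^2=1$, and $\lambda=(\frac23,\frac23,-\frac13)$ at $\omega=\pi$. Restrict $\omega$ to an interval around $\pi$ on which $\frac14\le|\lambda_j|\le\frac34$. Then $\bN\sim k^{-8}$ and
$$
\sum_j|\lambda_j|^{7/2}\le(3/4)^{3/2}<0.65 .
$$

Let $\|f\|_{[R]}^2=\int_{|k|>R}|f|^2k^{-8}\dd k$. For $R_0$ large, the change of variables $k\mapsto y_j$ gives
$$
\|\varphi(y_j)\|_{[R_0]}\le1.1\,|\lambda_j|^{7/2}\|\varphi\|_{[1]}.
$$
From $\varphi(k)=\sum\varphi(y_j)-\sum\sigma_l\varphi(z_l)+\Delta\varphi$, we deduce
$$
\|\varphi\|_{[R_0]}\le\tfrac34\|\varphi\|_{[1]}+C\sum_l|\varphi(z_l)|+\|\Delta\varphi\|_{[R_0]} .
$$
Averaging over $(z,\omega)$ and absorbing the high frequencies of the first term, we obtain
\begin{equation}\label{hardy}
\|\varphi\|_{0,-4}\lesssim\|\varphi\|_{L^2(-R_0,R_0)}+D(\varphi)^{\frac12}.
\end{equation}

\smallskip\noindent\underline{Bounded frequencies.} Some $O\in\mathcal G$ maps the basis vector $e_2$ to $\frac2q(1,\dots,1)-e_2$, which has no zero entry since $q\geq3$. We can thus choose a smooth, compactly supported probability density $\chi(k_2,\dots,k_q,O)$ such that, on its support, $|k_2-k_3|\ge1$ and no entry of $Oe_2$ vanishes. Define
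$$
\mathcal K\varphi(k_1)=-\sum_{j\ge2}\sigma_j\int\chi\,\varphi_j\dd k_2\cdots\dd k_q\dd O=\varphi(k_1)-\int\chi\,\Delta\varphi\dd k_2\cdots\dd k_q\dd O .
$$
In the first expression, the terms $j\le q$ are constant. In the terms $j>q$, we may take $k_j$ as a variable in place of $k_2$, after which $k_1$ appears only inside $\chi$. Hence $\mathcal K\varphi$ is smooth, and $\mathcal K$ is compact from $H^0_{-4}$ to $L^2(-R_0,R_0)$.

The second expression and \eqref{measure} give $\|\varphi-\mathcal K\varphi\|_{L^2(-R,R)}\le C_RD(\varphi)^{1/2}$ for all $R$. Combined with \eqref{hardy}, this yields
\begin{equation}\label{peetre}
\|\varphi\|_{0,-4}\lesssim\|\mathcal K\varphi\|_{L^2(-R_0,R_0)}+D(\varphi)^{\frac12}.
\end{equation}

\smallskip\noindent\underline{Conclusion.} If the inequality of the proposition fails, there are $\varphi^i$ with $P\varphi^i=0$, $\|\varphi^i\|_{0,-4}=1$ and $D(\varphi^i)\to0$. Applying \eqref{peetre} to differences, we extract a subsequence converging in $H^0_{-4}$. Its limit $\varphi$ is nonzero, $P\varphi=0$, and $D(\varphi)=0$ by Fatou's lemma. So $\varphi=\mathcal K\varphi$ is smooth, and $\Delta\varphi=0$ for all $(x,O)$. Differentiating along the rotations of $(k_1,k_2,k_3)$ about $(1,1,1)$, we find
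$$
(k_2-k_3)\varphi'(k_1)+(k_3-k_1)\varphi'(k_2)+(k_1-k_2)\varphi'(k_3)=0 .
$$
Thus $\varphi'$ is affine and $\varphi=P\varphi=0$, a contradiction. The description of the kernel follows since $k^2N\notin L^2$.
\end{proof}

\section{Decay for the linearized operator}\label{secdecay}

Let $S_t=e^{-t\cL}$, and let $\Pi$ be the orthogonal projection onto $(\Ker\cL)^\perp$. By the spectral theorem, $S_t\Pi f\to0$ for every $f\in L^2$, and
\begin{equation}\label{spectral}
\|\cL S_tf\|\lesssim\jb t^{-1}\|f\|,\qquad D(US_tf)\lesssim\jb t^{-1}\|f\|^2 .
\end{equation}

\subsection{Control of the bulk}
Given $f\in L^2$, write $P(Uf)=cU+a+bk$. Then, by Proposition \ref{propcoer},
\begin{equation}\label{decomp}
f=c+(a+bk)N+r,\qquad\|r\|_{0,-2}\lesssim D(Uf)^{\frac12}.
\end{equation}
The dissipation does not see the three coefficients. They are small nevertheless, because a function of bounded $L^2$ norm cannot stay close to a large constant throughout a long interval.

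\begin{lemma}[Bound on the undissipated modes]\label{lembulk}
For every $R\ge1$,
$$
Q(f):=|a|+|b|+|c|\lesssim R^{-\frac12}\|f\|+R^{\frac32}D(Uf)^{\frac12}+\|f-\Pi f\| .
$$
\end{lemma}

\begin{proof}
Call $X$ the right-hand side. Since $Q(f)\lesssim\|f\|$, we may assume that $R$ is large. We integrate \eqref{decomp} over $[-R,R]$ against $N$, $kN$ and $R^{-1}$.

The three integrals of $r$ are $O(R^{3/2}\|r\|_{0,-2})=O(X)$. The three integrals of $f$ are also $O(X)$. For the last one this is the Cauchy-Schwarz inequality. For the first two, the integrals over $\R$ are $O(\|f-\Pi f\|)$, and the tails are $O(R^{-1/2}\|f\|)$. By parity, we obtain
$$
|a|\lesssim|c|+X,\qquad|b|\lesssim X,\qquad|c|\lesssim R^{-1}|a|+X,
$$
and the lemma follows.
\end{proof}

\subsection{The decay rate}

\begin{theorem}[Linear decay]\label{thmlin}
If $f\in\cT_\nu$, then $\|S_t\Pi f\|\le C_f\jb t^{-\kappa}$.
\end{theorem}

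\begin{proof}
Let $R=\jb t^{1/4}$. For any $\tilde f\in L^2$, Lemma \ref{lembulk} and \eqref{spectral} give $Q(S_t\Pi\tilde f)\lesssim R^{-1/2}\|\tilde f\|$. By \eqref{decomp}, for $K\le R$,
$$
\|S_t\Pi\tilde f\|_{L^2(I_K)}\lesssim\big(K^{\frac12}R^{-\frac12}+K^2R^{-2}\big)\|\tilde f\|\lesssim(K/R)^{\frac12}\|\tilde f\| .
$$
For $K>R$, we use that $S_t\Pi$ is a contraction. As $S_t\Pi$ is self-adjoint, the same bounds hold for the operators $S_t\Pi\mathbf 1_{I_K}$. Therefore
$$
\|S_t\Pi f\|\le C_f\sum_K\min\big(1,(K/R)^{\frac12}\big)K^{-\nu}\lesssim C_fR^{-\min(\nu,\frac12)}.\qedhere
$$
\end{proof}

\section{Nonlinear stability}\label{secnonlin}

\begin{theorem}\label{thmmain}
Let $q\ge3$, let $N_*=N_{T,\gamma,v}$, and let $A>0$. There is $\epsilon>0$ with the following property. Suppose that
$$
n_0=N_*(1+g_{\rm in}),\qquad\|g_{\rm in}\|_{3,0}\le A,\qquad\|g_{\rm in}\|\le\epsilon,
$$
and let $N_\infty$ be the RJ equilibrium of temperature $T$ with the mass and momentum of $n_0$. Then \eqref{KWE} has a unique solution $n=N_\infty(1+g)$ with $n(0)=n_0$ and $g\in C^1([0,\infty);H^3_0)$. Moreover:
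\begin{itemize}
\item[(i)] With constants depending only on $q$, $N_*$ and $A$,
$$
\|g(t)\|_{3,0}\lesssim1,\qquad\|g(t)\|\lesssim\|g_{\rm in}\|,\qquad\|g(t)\|_{L^\infty}\lesssim\jb t^{-\frac18}.
$$
In addition, $|g|\le\frac12$ and $\|g(t)\|\to0$ as $t\to\infty$.
\item[(ii)] If $g_{\rm in}$ and $\jb kg_{\rm in}'$ belong to $\cT_\nu$, then, with constants depending on the data,
$$
\|g(t)\|_{1,0}\lesssim\jb t^{-\kappa},\qquad\|g(t)\|_{L^\infty}\lesssim\jb t^{-\frac18-\kappa}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
\underline{Normalization.} By \eqref{sym}, we may assume that $N_*=N$. Then $N_\infty=N_{1,\gamma',v'}$ is determined by
$$
\pi/\sqrt{\gamma'}=\pi+(g_{\rm in},N),\qquad\pi v'/\sqrt{\gamma'}=(g_{\rm in},kN).
$$
The function $\ell=1/N_\infty-1/N$ is affine, with coefficients $O(\|g_{\rm in}\|)$, and
$$
g(0)=\frac N{N_\infty}g_{\rm in}+N_\infty\ell+NN_\infty\ell^2 .
$$
We apply \eqref{sym} once more, with parameters close to the identity, to turn $N_\infty$ into $N$. From now on $n=N(1+g)$, with
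$$
\|g(0)\|_{3,0}\lesssim A+1,\qquad\|g(0)\|\lesssim\|g_{\rm in}\|,\qquad g(0)\perp\Ker\cL .
$$

We shall also follow the functions $w=U\Gamma(Ng)$, for both choices of $\Gamma$. Integration by parts shows that $w(0)\perp\Ker\cL$. In case (ii), the formula for $g(0)$ shows that $g(0)=e+g^\flat$, with $e\in\Ker\cL$ and $g^\flat,\Gamma g^\flat\in\cT_\nu$. Furthermore, $U\Gamma(Ne)$ is a multiple of $kN$ up to $O(\jb k^{-2})$. Thus $g(0)$ and $w(0)$ lie in $\Pi\cT_\nu$, and Theorem \ref{thmlin} gives
\begin{equation}\label{lindata}
\|S_tg(0)\|+\|S_tw(0)\|\lesssim\jb t^{-\kappa}\qquad\text{in case (ii)}.
\end{equation}

\smallskip\noindent\underline{The unknowns.} As long as $|g|\le\frac12$, set
$$
u=\frac1n,\qquad\psi=u-U,\qquad h=N\psi=-\frac g{1+g},\qquad F=\cC[n]=\int\bn\,\Delta\psi\dd\mu_k .
$$
Then $g+h=-gh$, $\partial_tg=UF$ and $\partial_t\psi=-u^2F$. The chain rule shows that $\|h\|_{m,0}\sim\|g\|_{m,0}$ for $m=0,1$, and that a bound on either of $\|g\|_{3,0}$, $\|h\|_{3,0}$ gives a bound on the other.

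Let $B_n$ and $D_n$ be defined like $B$ and $D$, with $\bn$ in place of $\bN$, so that $D_n\sim D$. By symmetry and \eqref{basic},
\begin{equation}\label{weak}
(F,\varphi)=B_n(\psi,\varphi)\qquad\text{for }\varphi\in H^0_{-2}.
\end{equation}
The choices $\varphi=1$ and $\varphi=k$ show that $g(t)\perp\Ker\cL$ for all $t$.

Our energy and our higher dissipation are
$$
E=\sum_{i=0,1}\|nW^i\|^2,\qquad W^i=k^{3i}\psi''',\qquad\cD=\sum_{|\alpha|\le2}D(\Gamma^\alpha\psi).
$$
By \eqref{interp}, $\|h\|_{3,0}^2\sim\|h\|^2+E$. The argument rests on three lemmas, which are proved at the end of the section.

\begin{lemma}[Energy estimates]\label{lemenergy}
Assume that $|g|\le\frac12$ and $\|g\|_{3,0}\le A_1$ on $[0,t_0]$. For $0\le s\le t\le t_0$,
\begin{gather}
\|g(t)\|^2+\int_s^tD(\psi)\dd\tau\le C_0\|g(s)\|^2,\label{entropy}\\
E(t)+C_1^{-1}\int_0^t\cD\dd\tau\le E(0)+C_1\|g(0)\|^2,\label{high}\\
D(\psi(t))\le C_1\jb t^{-1}\|g(t/2)\|^2,\label{Ddecay}
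\end{gather}
where $C_0$ depends only on $q$, and $C_1$ only on $q$ and $A_1$.
\end{lemma}

\begin{lemma}[From $L^2$ to pointwise bounds]\label{lempoint}
Under the same assumptions, if $\|g(0)\|$ is small enough in terms of $A_1$, then
$$
\|g(t)\|_{L^\infty}^2\lesssim\jb t^{-\frac14}\|g(t/2)\|\,\big(\|g(t/2)\|+\|g(t)\|_{1,0}\big).
$$
\end{lemma}

\begin{lemma}[From pointwise to $L^2$ bounds]\label{lemduhamel}
Assume that the hypotheses of Lemma \ref{lemenergy} hold for all times, and that $\|g(t)\|_{L^\infty}\lesssim\jb t^{-\beta}$ with $0<\beta<\frac12$. Then
\begin{align*}
\|g(t)-S_tg(0)\|&\lesssim\jb t^{-\beta}\log(2+t),\\
\|w(t)-S_tw(0)\|&\lesssim\jb t^{-\beta}\log(2+t)+\int_0^t\jb{t-s}^{-\frac12}D(\psi(s))^{\frac12}\dd s .
\end{align*}
\end{lemma}

\noindent\underline{Global existence.} For small $\epsilon$, \eqref{GN} gives $|g(0)|\le\frac14$. Consider any interval $[0,t_0]$ on which $|g|\le\frac12$ and $E\le E(0)+1$. There $\|g\|\lesssim\epsilon$ by \eqref{entropy}, whose constant does not involve $A_1$. Hence $\|g\|_{3,0}\le A_1$ for some $A_1$ depending only on $A$ and $q$.

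Now \eqref{GN} gives $\|g\|_{L^\infty}^2\lesssim\epsilon A_1$, and \eqref{high} gives $E\le E(0)+O(C_1\epsilon^2)$. For small $\epsilon$, both bootstrap assumptions are strictly improved. By continuity and Theorem \ref{thmLWP}, the solution is global and they hold for all times.

\smallskip\noindent\underline{Iterative improvement.}
\begin{itemize}
\item Lemma \ref{lempoint} gives $\|g(t)\|_{L^\infty}\lesssim\jb t^{-1/8}$.
\item Lemma \ref{lemduhamel} with $\beta=\frac18$ then gives $\|g(t)\|\to0$, which completes the proof of (i). In case (ii), by \eqref{lindata} and $\kappa\le\frac18$, it gives $\|g(t)\|\lesssim\jb t^{-\kappa/2}$.
\item Lemma \ref{lempoint} now gives $\|g(t)\|_{L^\infty}\lesssim\jb t^{-\beta}$ with $\beta=\frac18+\frac\kappa4>\kappa$.
\item Lemma \ref{lemduhamel} with this $\beta$ gives $\|g(t)\|\lesssim\jb t^{-\kappa}$. By \eqref{Ddecay},
\begin{equation}\label{Dsharp}
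D(\psi(t))^{\frac12}\lesssim\jb t^{-\frac12-\kappa}.
\end{equation}
\item The second bound of Lemma \ref{lemduhamel}, with \eqref{lindata} and \eqref{Dsharp}, gives $\|w(t)\|\lesssim\jb t^{-\kappa}$. Since $|w-\Gamma g|\lesssim|g|$, we get $\|g(t)\|_{1,0}\lesssim\jb t^{-\kappa}$.
\item A last application of Lemma \ref{lempoint} gives $\|g(t)\|_{L^\infty}\lesssim\jb t^{-1/8-\kappa}$.\qedhere
\end{itemize}
\end{proof}

In the remaining proofs, constants may depend on $A_1$. Note that $\Gamma^\alpha g$ and $\Gamma^\alpha h$ are bounded functions for $|\alpha|\le2$. We begin with estimates on the collision term, which involve the density of dissipation
$$
\Theta(k)=\int\bN|\Delta\psi|^2\dd\mu_k .
$$

\begin{lemma}[Derivatives of the collision term]\label{lemF}
Under the assumptions of Lemma \ref{lemenergy}, for $\varphi\in H^0_{-2}$,
\begin{align}
\|\Theta\|_{L^1}\lesssim D(\psi),\qquad\|\Theta\|_{L^\infty}&\lesssim\cD,\label{theta}\\
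|(\Gamma F,\varphi)-B_n(\Gamma\psi,\varphi)|&\lesssim D(\psi)^{\frac12}D(\varphi)^{\frac12},\label{F1}\\
|(\Gamma^\alpha F,\varphi)|&\lesssim\cD^{\frac12}D(\varphi)^{\frac12}\qquad(|\alpha|\le2),\label{F2}\\
|(\Gamma^\alpha F,\varphi)-B_n(\Gamma^\alpha\psi,\varphi)|&\lesssim\cD^{\frac12}D(\varphi)^{\frac12}\qquad(|\alpha|=3),\label{F3}\\
\|F\|_{1,4}&\lesssim\cD^{\frac12}.\label{F4}
\end{align}
\end{lemma}

\begin{proof}
We have $\int\Theta=2qD(\psi)$, and \eqref{commute} gives $\|\Theta'\|_{L^1}\lesssim D(\psi)+D(\psi')$. This proves \eqref{theta}.

Each $\Gamma^{\alpha'}\bn$ is a symmetric function of the $k_j$. By \eqref{commute} and symmetrization, $(\Gamma^\alpha F,\varphi)-B_n(\Gamma^\alpha\psi,\varphi)$ is thus a linear combination of terms
$$
\int(\Gamma^{\alpha'}\bn)\,\Delta(\Gamma^{\alpha''}\psi)\,\Delta\varphi\dd\mu,\qquad|\alpha''|<|\alpha|,\quad|\alpha'|+|\alpha''|\le|\alpha| .
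$$
If $|\alpha'|\le2$, then $|\Gamma^{\alpha'}\bn|\lesssim\bN$, and the Cauchy-Schwarz inequality applies. This gives \eqref{F1} and \eqref{F2}. If $|\alpha'|=3$, then $|\alpha''|=0$ and $|\Gamma^{\alpha'}\bn|\lesssim\bN(1+\sum_j|(\Gamma^{\alpha'}g)_j|)$. The additional terms are bounded by
$$
\Big(\int|\Gamma^{\alpha'}g|^2\,\Theta\dd k\Big)^{\frac12}D(\varphi)^{\frac12}\lesssim\cD^{\frac12}D(\varphi)^{\frac12},
$$
whence \eqref{F3}.

We turn to \eqref{F4}. Let $f$ be $F$ or $\Gamma F$. Since $\jb k\partial_k=\jb k^{-1}\partial_k+k\jb k^{-1}k\partial_k$, the bounds \eqref{F2} and \eqref{upper} give
$$
|(f,\zeta)|+|(\jb kf',\zeta)|\lesssim\cD^{\frac12}\|\zeta\|_{1,-4}\qquad\text{for }\zeta\in H^1_{-2}.
$$
Given $\varphi\in C_c^\infty$, let $\zeta$ be the solution of $5\zeta+(\jb k\zeta)'=\varphi$ which vanishes near $-\infty$. In the variable $y$ defined by $k=\sinh y$, the function $\jb k\zeta$ is the convolution of $\jb k\varphi$ with $e^{-5y}\mathbf 1_{y>0}$. This convolution is bounded on $L^2(\cosh^{-9}y\dd y)$, because $5>\frac92$. So $\|\zeta\|_{0,-4}\lesssim\|\varphi\|_{0,-4}$, and the equation upgrades this to $\|\zeta\|_{1,-4}\lesssim\|\varphi\|_{0,-4}$. Also $\zeta=O(k^{-6})$ at $+\infty$, so $\zeta\in H^1_{-2}$. Therefore
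$$
|(f,\varphi)|=|5(f,\zeta)-(\jb kf',\zeta)|\lesssim\cD^{\frac12}\|\varphi\|_{0,-4},
$$
and $\|f\|_{0,4}\lesssim\cD^{1/2}$ by duality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemenergy}]
\underline{The entropy.} The relative entropy $\mathcal H=\int(g-\log(1+g))\dd k$ is comparable to $\|g\|^2$. By \eqref{weak}, $\frac{\rm d}{{\rm d}t}\mathcal H=-(F,\psi)=-D_n(\psi)$. This proves \eqref{entropy}.

\smallskip\noindent\underline{Coercivity at top order.} Put
$$
Z=\sum_iD(W^i),\qquad Y=\sum_i\|W^i\|_{0,-4},\qquad\tilde\psi=\psi-P\psi .
$$
Then $W^i=k^{3i}\tilde\psi'''$. Three integrations by parts give, for $l=0,1,2$,
$$
\Big|\int W^ik^l\jb k^{-8}\dd k\Big|\lesssim\int|\tilde\psi|\jb k^{-6}\dd k\lesssim\|\tilde\psi\|_{0,-4}.
$$
This bounds $PW^i$. Applying Proposition \ref{propcoer} to $W^i$ and to $\psi$, we get
\begin{equation}\label{Y}
Y^2\lesssim Z+D(\psi).
\end{equation}
Next, $\Gamma$ preserves the polynomials of degree at most two, so $\psi$ can be replaced by $\tilde\psi$ in $\cD$. By \eqref{upper} and \eqref{interp}, $\cD\le\eta Y^2+C_\eta\|\tilde\psi\|_{0,-4}^2$ for every $\eta>0$. Hence, again for every $\eta>0$,
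\begin{equation}\label{cDbound}
\cD\le\eta Z+C_\eta D(\psi).
\end{equation}

\smallskip\noindent\underline{The top order energy.} Let $W=W^i$. From $\partial_tn=F$ and $\partial_t\psi=-u^2F$, we obtain
$$
\frac12\frac{\rm d}{{\rm d}t}\|nW\|^2=\int nFW^2\dd k-\int n^2Wk^{3i}(u^2F)'''\dd k=I+II+III,
$$
where, with $a=k^iu'/u$,
\begin{align*}
I&=-(k^{3i}F''',W),\qquad II=-6\,(k^{2i}F'',aW),\\
III&=\int nFW^2\dd k-\int n^2Wk^{3i}\big[3(u^2)''F'+(u^2)'''F\big]\dd k .
\end{align*}
The operators $k^2\partial_k^2$ and $k^3\partial_k^3$ are polynomials in $k\partial_k$, of degree two and three. So \eqref{F2} and \eqref{F3} give
$$
I=-D_n(W)+O(\cD^{\frac12}Z^{\frac12}).
$$
We have $|u^{(j)}|\lesssim\jb k^{2-j}$ for $j\le2$, so $a$ and $\jb ka'$ are bounded. By \eqref{F2} and \eqref{mult},
$$
|II|\lesssim\cD^{\frac12}(Z^{\frac12}+Y).
$$
Finally, $n^2k^{3i}(u^2)''=O(\jb k)$ and $n^2k^{3i}(u^2)'''=2nW+O(1)$. Using \eqref{F4} and $\|W\|_{0,-2}\lesssim1$, we find
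$$
|III|\lesssim\|F\|_{1,4}\|W\|_{0,-4}+\|\jb k^4F\|_{L^\infty}\|W\|_{0,-2}\|W\|_{0,-4}\lesssim\cD^{\frac12}Y .
$$
Sum over $i$, and use \eqref{Y} and \eqref{cDbound} with $\eta$ small. This gives $\frac{\rm d}{{\rm d}t}E+cZ\le CD(\psi)$ for some $c>0$. Together with \eqref{cDbound} and \eqref{entropy}, it proves \eqref{high}.

\smallskip\noindent\underline{Decay of the dissipation.} We have $B_n(\psi,\partial_t\psi)=-\|uF\|^2$ by \eqref{weak}, and $\partial_t\bn=\bn\sum_j(uF)_j$. Therefore, by \eqref{theta},
$$
\frac{\rm d}{{\rm d}t}D_n(\psi)\le-2\|uF\|^2+C\int|uF|\,\Theta\dd k\le C\|\Theta\|^2\le C\,\cD\,D_n(\psi).
$$
Since $\int\cD\dd t\lesssim1$, Gronwall's lemma gives $D(\psi(t))\lesssim D(\psi(s))$ for $s\le t$. Averaging over $s\in[t/2,t]$ and using \eqref{entropy} proves \eqref{Ddecay} for $t\ge1$. For $t\le1$, it follows from \eqref{basic} and \eqref{entropy}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lempoint}]
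Let $R=\jb t^{1/4}$, $M=\|g(t/2)\|$ and $M_1=M+\|g(t)\|_{1,0}$. At time $t$, we know that
$$
\|h\|\lesssim M,\qquad\|h\|_{1,0}\lesssim M_1,\qquad D(Uh)^{\frac12}\lesssim R^{-2}M .
$$
Since $g\perp\Ker\cL$ and $h=-g-gh$, we have $\|h-\Pi h\|\le\|g\|\|h\|_{L^\infty}$. Lemma \ref{lembulk} then gives
$$
Q:=Q(h)\lesssim R^{-\frac12}M+\|g\|\|h\|_{L^\infty}.
$$

In the edge $K\ge R$, \eqref{GN} directly yields $\|h\|_{L^\infty(I_K)}^2\lesssim R^{-1}MM_1$.

In the bulk $K<R$, we apply \eqref{GN} to the remainder $r$ in the decomposition \eqref{decomp} of $h$. It satisfies $\|r\|_{L^2(I_K)}\lesssim(K/R)^2M$ and $\|r\|_{H^1_0(I_K)}\lesssim M_1+K^{1/2}Q$. Hence
$$
\|r\|_{L^\infty(I_K)}^2\lesssim KR^{-2}M(M_1+K^{\frac12}Q)\lesssim R^{-1}MM_1+Q^2 .
$$

As $|h-r|\lesssim Q$, the two regions together give
$$
\|h\|_{L^\infty}\lesssim(R^{-1}MM_1)^{\frac12}+\|g\|\|h\|_{L^\infty}.
$$
The last term is absorbed thanks to \eqref{entropy}.
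\end{proof}

\begin{proof}[Proof of Lemma \ref{lemduhamel}]
We show that both $z=g$ and $z=w$ solve an equation of the form
\begin{equation}\label{form}
\partial_tz+\cL z=\cL X+V,\qquad\|X\|\lesssim\|g\|_{L^\infty},\qquad|(V,\varphi)|\lesssim\xi(t)\,D(U\varphi)^{\frac12}\quad(\varphi\in L^2).
\end{equation}
By \eqref{weak} and the bound $|\bn-\bN|\lesssim\|g\|_{L^\infty}\bN$,
$$
(\partial_tg,\varphi)=B_n(\psi,U\varphi)=(\cL h,\varphi)+O\big(\|g\|_{L^\infty}\cD^{\frac12}D(U\varphi)^{\frac12}\big).
$$
Since $h=-g-gh$, this is \eqref{form} for $g$, with $X=-gh$ and $\xi=\|g\|_{L^\infty}\cD^{1/2}$.

For $w$, let $\xi=\|g\|_{L^\infty}\cD^{1/2}+D(\psi)^{1/2}$. We have $\partial_tw=U\Gamma F$, so \eqref{F1} gives
$$
(\partial_tw,\varphi)=(\cL(N\Gamma\psi),\varphi)+O\big(\xi\,D(U\varphi)^{\frac12}\big).
$$
Put $b=N\Gamma U$. Then $w=\Gamma g-bg$, and
$$
N\Gamma\psi=\Gamma h+bh=-w+2bh+bgh-\Gamma(gh).
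$$
The function $b$ is $2kN$ or $2-2N$, so $b=b_\infty+\tilde b$ with $b_\infty$ constant and $\tilde b\in L^2$. The term $2b_\infty\cL h$ can be included in $V$, because $|(\cL h,\varphi)|\le D(\psi)^{1/2}D(U\varphi)^{1/2}$. What remains is $X=2\tilde bh+bgh-\Gamma(gh)$, which is $O(\|g\|_{L^\infty})$ in $L^2$. This proves \eqref{form} for $w$.

By duality and \eqref{spectral}, $\|S_\tau V\|\lesssim\jb\tau^{-1/2}\xi$. Duhamel's formula thus gives
$$
\|z(t)-S_tz(0)\|\lesssim\int_0^t\Big(\jb{t-s}^{-1}\jb s^{-\beta}+\jb{t-s}^{-\frac12}\xi(s)\Big)\dd s .
$$
The first term contributes $O(\jb t^{-\beta}\log(2+t))$. So does the part $\|g\|_{L^\infty}\cD^{1/2}$ of $\xi$, by the Cauchy-Schwarz inequality, since $\int_0^\infty\cD\dd s\lesssim1$ and $2\beta<1$.
\end{proof}

\section{Excess energy and optimality of the rates}\label{secenergy}

Fix an even $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The excess energy of the data below frequency $R$ is
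$$
\mathcal E_R=\int\chi(k/R)\,k^2(n_0-N_\infty)\dd k .
$$
Energy travels to high frequencies at a limited speed, and this bounds the relaxation from below.

\begin{theorem}\label{thmsharp}
In the setting of Theorem \ref{thmmain}(ii), assume that
\begin{equation}\label{nondeg}
\liminf_{R\to\infty}R^{4\kappa-\frac12}|\mathcal E_R|>0 .
\end{equation}
Then, for large $t$,
$$
\|g(t)\|\sim t^{-\kappa},\qquad\|g(t)\|_{L^\infty}\sim t^{-\frac18-\kappa}.
$$
\end{theorem}

If $\nu>\frac12$, then $k^2N_*g_{\rm in}$ is integrable, and $k^2(N_*-N_\infty)$ is a multiple of $k^{-1}$ up to $O(k^{-2})$. In this case $\mathcal E_R$ converges to ${\rm p.v.}\int k^2(n_0-N_\infty)\dd k$, and \eqref{nondeg} says that this number is nonzero. If $\nu<\frac12$, condition \eqref{nondeg} holds when $g_{\rm in}$ is a small nonzero multiple of $\jb k^{-1/2-\nu}$. So the rates of Theorem \ref{thmmain}(ii) are attained for every admissible $\nu$.

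\begin{proof}
We use the normalized variables of Section \ref{secnonlin}. In them, $\mathcal E_R$ is a fixed multiple of $\int\varphi_RNg(0)\dd k$, where $\varphi_R$ is supported in $|k|\lesssim R$ and satisfies $|\varphi_R|+\jb k|\varphi_R'|\lesssim\jb k^2$. For large $R$, it coincides with a fixed quadratic polynomial $p$ on an interval $|k|\le cR$. By \eqref{upper},
$$
D(\varphi_R)=D(\varphi_R-p)\lesssim R^{-3}.
$$
Take $R=\Lambda t^{1/4}$. By \eqref{weak} and \eqref{Dsharp},
$$
\Big|\int\varphi_RN\big(g(t)-g(0)\big)\dd k\Big|\lesssim R^{-\frac32}t^{\frac12-\kappa}=\Lambda^{4\kappa-2}R^{\frac12-4\kappa}.
$$
Fix $\Lambda$ large. Then \eqref{nondeg} gives, for large $t$,
$$
R^{\frac12-4\kappa}\lesssim\Big|\int\varphi_RNg(t)\dd k\Big|\lesssim\min\big(R^{\frac12}\|g(t)\|,\ R\|g(t)\|_{L^\infty}\big).
$$
These are the two lower bounds. The upper bounds are in Theorem \ref{thmmain}.
\end{proof}

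\appendix

\section{An integral on the resonant manifold}

For $i\ne j$, the map $(k_i,k_j)\mapsto(\sigma_ik_i+\sigma_jk_j,\ \sigma_ik_i^2+\sigma_jk_j^2)$ has Jacobian $2|k_i-k_j|$ and is at most two-to-one off the diagonal. Hence, if $\Phi\ge0$ does not depend on $k_i$ and $k_j$,
\begin{equation}\label{elim}
\int|k_i-k_j|\,\Phi\dd\mu\le\int\Phi\prod_{l\ne i,j}\dd k_l .
\end{equation}

\begin{lemma}[Frequency of effective collisions]\label{lemgeom}
With $\vartheta_1$ defined in \eqref{defect}, for almost every $k$,
$$
\int N_2\cdots N_{2q}\,\vartheta_1^{7/4}\dd\mu_k\lesssim\jb k^{-6}.
$$
\end{lemma}

\begin{proof}
By \eqref{basic}, we may assume that $|k|\ge1$. Relabel $k_2,\dots,k_{2q}$ as $p_1,\dots,p_{2q-1}$, with $|p_1|\ge|p_2|\ge\cdots$ and with signs $\tau_j$. There are finitely many orderings, and we treat each separately. The resonance conditions read
$$
k+\sum_j\tau_jp_j=0,\qquad k^2+\sum_j\tau_jp_j^2=0 .
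$$
Let $\eta>0$ be small, depending only on $q$.

\smallskip\noindent\underline{Case 1: $|p_3|\le\eta|k|$.} The second relation rules out $\tau_1=\tau_2=1$. So exactly two of the frequencies $k,p_1,p_2$ carry the same sign $\sigma$. Call them $y,z$, and call the third one $x$. Then
$$
x=y+z+O(|p_3|),\qquad x^2=y^2+z^2+O(p_3^2).
$$
Squaring the first equality gives $|yz|\lesssim|p_3|\max(|y|,|z|)$, that is, $\min(|y|,|z|)\lesssim|p_3|$. For small $\eta$, this minimum is not $|k|$. Hence $|p_2|\lesssim|p_3|$.

It follows that $\tau_1=-1$, $p_1=k+O(|p_3|)$ and $p_1^2-k^2=O(p_3^2)$. So $S_1$ consists of the indices of $k$ and $p_1$, and
$$
\vartheta_1\le\frac{|p_1-k|}{|k|}\lesssim\frac{p_3^2}{k^2},\qquad|p_1-p_2|\sim|k| .
$$
Therefore
$$
N(p_1)N(p_2)N(p_3)\,\vartheta_1^{7/4}\lesssim|k|^{-\frac{13}2}\,|p_1-p_2|\,\jb{p_3}^{-\frac12}.
$$
We eliminate $p_1,p_2$ by \eqref{elim}, integrate $p_3$ over $|p_3|\le|k|$, and use $N\in L^1$ for the other variables. The contribution of this case is $O(|k|^{-6})$.

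\smallskip\noindent\underline{Case 2: $|p_3|>\eta|k|$.} Constants may now depend on $\eta$. Let $J=\sum_{i<j\le3}|p_i-p_j|$ and $\xi=J+|p_4|$. We claim that $\vartheta_1\lesssim\xi/|k|$.

To prove it, we may assume that $\xi/|k|$ is small. With $\tau=\tau_1+\tau_2+\tau_3$, an odd integer, the resonance conditions give
$$
k+\tau p_1=O(\xi),\qquad k^2+\tau p_1^2=O(\xi|k|).
$$
Thus $|p_1|\sim|k|$ and $\tau(\tau+1)p_1^2=O(\xi|k|)$, which forces $\tau=-1$. So $p_1,p_2,p_3$ all equal $k+O(\xi)$. The set $S_1$ consists of the indices of $k,p_1,p_2,p_3$, whose signs add up to zero, and the claim follows.

Since $\vartheta_1\le1$, we deduce that
$$
\vartheta_1^{7/4}\lesssim\frac J{|k|}+\frac{|p_4|^{7/4}}{|k|^{7/4}}.
$$
For each term $|p_i-p_j|$ of $J$, we use $N(p_i)N(p_j)\lesssim k^{-4}$ and eliminate $p_i,p_j$ by \eqref{elim}. The third large variable contributes $\int_{|p|>\eta|k|}N\dd p\lesssim|k|^{-1}$. Together with the prefactor $|k|^{-1}$, this gives $O(|k|^{-6})$.

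For the last term, restrict to $K\le|k|\le2K$ and apply Lemma \ref{lemmulti}(b). The $L^\infty$ function is $|p_4|^{7/4}N(p_4)$. The $L^2$ functions are $N(p_5)$ and $N(p_j)\mathbf 1_{|p_j|>\eta K}$ for $j\le3$, the latter having norm $O(K^{-3/2})$. The remaining factors, including an arbitrary test function of $k$, are placed in $L^1$. The contribution is $O(K^{-7/4-9/2})=O(K^{-25/4})$, which completes the proof.
\end{proof}

\end{document}
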